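\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,parskip}
\usepackage[utf8]{inputenc}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\Gbar}{\overline{G}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\haf}{haf}
\DeclareMathOperator{\per}{per}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Sharp point-wise bounds for reflection positive two-point functions, with applications to quantum spins and dimers}
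\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G\leq M$ be the two-point function of a model on the $d$-dimensional torus which is reflection positive through edges, and let its Ces\`aro mean be at least $C_1$. We prove that $G\geq M-(2+o(1))(M-C_1)$ at every non-zero vertex. For spin-spin correlations which are also reflection positive through vertices, $2$ can be replaced by $3/2$. Both constants are optimal in every dimension. They replace the constants $4^d$ and $2^d$ of Lees and Taggi, which apply to part of the torus. We show that a positive Ces\`aro mean does not by itself force point-wise positivity, and that under an infrared bound $G$ converges uniformly to its sublattice means. As a consequence, whenever the quantum Heisenberg antiferromagnet or XY model, of any spin, has long-range order, its correlation is uniformly positive at all vertices, as Lees and Taggi conjectured. For dimers in $d\geq3$, the minimum of the monomer correlation over the odd sublattice is asymptotic to its mean.
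\end{abstract}

\section{Introduction}

We study the two-point function $G$ of a reflection positive model on the torus $\T_L=\Z^d/L\Z^d$. The method of infrared bounds \cite{FSS,DLS,FILS} proves long-range order for such models in the form of a lower bound $C_1$ on the Ces\`aro mean of $G$; see \cite{BU} for a survey. It does not say how large $G$ is at a given vertex. Lees and Taggi addressed this by means of site-monotonicity properties, first for random path models \cite{LT1} and then in an abstract setting \cite{LT2}. If $G\leq M$ and the model is reflection positive through edges, they obtain
\begin{equation}\label{eq:old}
G(x)\geq M-\big(\tfrac14-\tfrac12\varepsilon\big)^{-d}(M-C_1)
\end{equation}
at those vertices of a box of radius $\varepsilon L$ whose coordinates are all odd. With reflections through vertices the parity restriction disappears and the constant becomes $(\frac12-\varepsilon)^{-d}$. We know of no later improvement. The point-wise bounds in subsequent applications \cite{T,QT,KTW} concern the cartesian axes.

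Our first result is the optimal form of these bounds. The two constants can be replaced by $2$ and, for spin-spin correlations, by $3/2$, in every dimension and on the whole torus. The starting point is a description of all two-point functions compatible with reflection positivity through edges, which also strengthens the monotonicity properties of \cite{LT2}. It rests on a spectral representation of K\"all\'en--Lehmann type. Such representations are well known: see \cite{Us} for reflections through edges in infinite volume, \cite{ADC} for Ising-type models, and \cite{A+} for the link with moment problems.

Secondly, one would like to dispense with the requirement that $C_1$ be close to $M$. We show that this is impossible in general, even for $\pm1$ spins with both kinds of reflection positivity. It is possible at large distances if $G$ satisfies an infrared bound. The idea of extracting point-wise decay from reflection positivity and a bound in Fourier space is due to Bricmont, Fontaine, Lebowitz, Lieb and Spencer \cite{BFLS,BFLLS}, who treated classical fields in infinite volume. To our knowledge the rate $\log|x|/|x|$ also originates there. We give a version which is uniform on the torus and uses reflections through edges only.

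Thirdly, we apply these results to two models. For the quantum antiferromagnet and XY model, point-wise positivity away from the axes was proved in \cite{LT2} for large spin ($S>11$ and $S>8$, respectively, in $d=3$), at vertices with all coordinates odd. It was conjectured there to extend to all vertices. We prove this for every spin and at every temperature at which long-range order holds. For the dimer and double-dimer models we extend the positivity results of \cite{T,QT} from the axes to the whole torus.

\section{Model and main results}

Throughout, $d\geq2$ and $L\geq4$ is even. For $n\in\Z/L\Z$ let $|n|\in[0,L/2]$ be its distance from $0$, and put $\|x\|=\max_i|x_i|$. A vertex is called even or odd according to the parity of the \emph{sum} of its coordinates, and $(-1)^x$ is the corresponding sign. The origin is $o$.

The setting is that of \cite{LT2}. We are given a real unital algebra of observables on a product $\otimes_{x\in\T_L}\Sigma_x$ of local spaces, in which observables with disjoint domains commute, and a linear functional $\langle\cdot\rangle$ with $\langle1\rangle=1$. For $j=1,2$ we fix observables $F^j_x$ with domain $\{x\}$, such that $\vartheta F^j_x=F^j_{\vartheta x}$ for the reflections $\vartheta$ under consideration. The two-point function is
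\[
G_L(x,y)=\Big\langle F^2_xF^2_y\prod_{z\neq x,y}F^1_z\Big\rangle .
\]
We always assume that it is translation invariant, so that $G_L(x,y)=G(y-x)$ with $G(-x)=G(x)$. When $F^1_x=1$ we call $G$ a \emph{spin-spin correlation}.

\subsection{Reflection positivity}

Let $\vartheta$ be a reflection $x_i\mapsto m-x_i$. It goes through edges if $m$ is odd and through vertices if $m$ is even. Let $\T_L^+$ be one of the two halves which it exchanges, fixed vertices included. The functional is \emph{reflection positive} if $(A,B)\mapsto\langle A\,\vartheta B\rangle$ is symmetric and positive semi-definite on observables with domain $\T_L^+$. We use this only through the following properties of $G$.
\begin{itemize}
\item[(E)] For each reflection through edges, the matrix $(G(x-\vartheta y))_{x,y\in\T_L^+}$ is symmetric and positive semi-definite.
\item[(V)] The same is true for each reflection through vertices.
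\end{itemize}
Reflection positivity through edges implies (E): take for $A$ and $B$ linear combinations of the observables $F^2_x\prod_{z\in\T_L^+\setminus\{x\}}F^1_z$, $x\in\T_L^+$. In the same way, for spin-spin correlations, reflection positivity through vertices implies (V).

\subsection{Main results}

Let $\T_L^*=\frac{2\pi}{L}\T_L$, let $|k|$ be the Euclidean distance from $k$ to $2\pi\Z^d$, and let $\bpi=(\pi,\dots,\pi)$. Put
\[
\widehat G(k)=\sum_{x\in\T_L}G(x)\cos(k\cdot x),\qquad \Gbar=L^{-d}\sum_{x\in\T_L}G(x).
\]
We write $\HH_i=\{y\in\T_L:y_i=0\}$ and $\HH_i^*=\{q\in\T_L^*:q_i=0\}$. For $\lambda\in[-1,1]$ and $1\leq n\leq L-1$ let $f_\lambda(n)=\lambda^{n-1}+\lambda^{L-1-n}$, where $0^0=1$.

\begin{thm}\label{thm:mono}
\begin{enumerate}[(i)]
\item Property (E) holds if and only if, for each $i$, there is a finite positive measure $\mu_i$ on $\HH_i^*\times[-1,1]$ such that
\begin{equation}\label{eq:rep}
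G(y+n\be_i)=\int\cos(q\cdot y)f_\lambda(n)\,d\mu_i(q,\lambda),\qquad y\in\HH_i,\quad 1\leq n\leq L-1 .
\end{equation}
Every function on $\T_L\setminus\{o\}$ with these representations is the two-point function of a translation invariant functional which is reflection positive through edges. If the function is non-negative, the functional can be taken to be a probability measure.
\item Assume (E). Then
\begin{align}
|G(z)|&\leq G(n\be_i)&&\text{for all odd }n\in[1,|z_i|],\label{eq:odd}\\
G(z)^2&\leq G((z_i-1)\be_i)\,G((z_i+1)\be_i)&&\text{if $z_i\neq0$ is even}.\label{eq:even}
\end{align}
If $\phi:\HH_i\to\R$ satisfies $\widehat\phi(q):=\sum_y\phi(y)\cos(q\cdot y)\geq0$ for all $q\in\HH_i^*$, then
\begin{equation}\label{eq:phi}
n\mapsto\sum_{y\in\HH_i}\phi(y)\,G(y+n\be_i)
\end{equation}
is non-negative, non-increasing and log-convex on the odd integers of $[1,L/2]$. If (V) holds too, then \eqref{eq:odd} and the claim about \eqref{eq:phi} hold without restriction on the parity of $n$.
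\end{enumerate}
\end{thm}

The choices $\phi=\delta_o\pm\delta_y$ show that both functions $G(n\be_i)\pm G(y+n\be_i)$ are monotone. The plus sign is the case treated in \cite[Theorem 2.1]{LT2}. We now come to the point-wise bounds.

\begin{thm}\label{thm:pos}
Assume (E), and that $G(x)\leq M$ for all $x\in\T_L$.
\begin{enumerate}[(i)]
\item For every $i$ and every odd $n\in[1,L/2]$,
\[
G(n\be_i)\geq M-\frac{L}{L-2n+1}\,(M-\Gbar).
\]
\item For every $x\neq o$,
\[
G(x)\geq M-\frac{2L}{L-2}\,(M-\Gbar).
\]
\item If (V) also holds then, for every $x$,
\[
G(x)\geq M-\frac{3L^2}{2(L^2-1)}\,(M-\Gbar).
\]
\end{enumerate}
\end{thm}

Thus, if $\liminf_L\Gbar\geq C_1$, then $\liminf_L\min_{x\neq o}G(x)$ is at least $2C_1-M$ under (E), and at least $(3C_1-M)/2$ under (E) and (V). The next theorem requires no relation between $C_1$ and $M$.

\begin{thm}\label{thm:ir}
Assume (E), and that
\begin{equation}\label{eq:ir}
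|\widehat G(k)|\leq K\big(|k|^{1-d}+|k-\bpi|^{1-d}\big)\qquad\text{for all }k\in\T_L^*\setminus\{0,\bpi\}.
\end{equation}
Let $m(x)$ be the mean of $G$ over the vertices with the same parity as $x$. There is $C=C(d)$ such that, for all $x\neq o$,
\[
|G(x)-m(x)|\leq CK\,\frac{\log(2\|x\|)}{\|x\|}.
\]
\end{thm}

Condition \eqref{eq:ir} allows the singularity $|k|^{-2}$ in $d\geq3$, and the singularity $|k|^{-1}$ of quantum ground states in $d=2$. Finally, we show that the constants in Theorem \ref{thm:pos} are optimal and that some further hypothesis, such as \eqref{eq:ir}, is needed for positivity.

\begin{prop}\label{prop:ex}
Let $d\geq2$.
\begin{enumerate}[(i)]
\item Given $0<M/2\leq C_1\leq M$, there are probability measures, reflection positive through edges, with $0\leq G\leq M$, $\Gbar\to C_1$ as $L\to\infty$, and $G(x)=2C_1-M$ at every even $x\neq o$.
\item For no $L$ can the constant in Theorem \ref{thm:pos}(iii) be decreased, even for $\pm1$ spins whose law is reflection positive through edges and vertices.
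\item Let $\ell=\ell_L\geq1$ satisfy $\ell/L\to0$, and let $r=\log(4d)$. There are $c>0$ and laws of $\pm1$ spins, invariant under translations and coordinate permutations and reflection positive through edges and vertices, whose spin-spin correlation satisfies, for large $L$,
\[
\Gbar\geq c,\qquad G(x)\geq c\ \text{ if }\|x\|\geq L/4,\qquad G(x)\leq-c\ \text{ if }r\ell\leq|x_i|\leq2r\ell\text{ for all }i.
\]
\end{enumerate}
\end{prop}

\begin{rem}
By (i), under (E) alone, $C_1>M/2$ is exactly the condition which guarantees uniform positivity. If $d$ is even, the constant $2$ remains optimal on the vertices with all coordinates odd. By (iii), positivity can fail at any prescribed scale $\ell\ll L$, and $G(y+n\be_i)$ itself need not be monotone in odd $n$. Under (E) and (V) we do not claim that the sufficient condition $C_1>M/3$ is necessary.
\end{rem}

\section{Applications}

\subsection{Quantum Heisenberg model}

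Let $S\in\{\frac12,1,\frac32,\dots\}$ and let $S^1_x,S^2_x,S^3_x$ be the spin-$S$ operators at $x$, acting on $\otimes_x\mathbb{C}^{2S+1}$. For $u\in[-1,0]$ put
\[
H_u=-2\sum_{\{x,y\}}\big(S^1_xS^1_y+uS^2_xS^2_y+S^3_xS^3_y\big),\qquad \langle A\rangle=\frac{\tr Ae^{-\beta H_u}}{\tr e^{-\beta H_u}},\qquad G(x)=\langle S^3_oS^3_x\rangle,
\]
where the sum is over edges. The value $\beta=\infty$ denotes the limit $\beta\to\infty$ at fixed $L$. For $u=0$ this is the XY model. For $u=-1$, $(-1)^xG(x)$ is the correlation of the antiferromagnet.

We use three known facts \cite{DLS,KLS1,KLS2,KK}, all of which can be found in \cite{BU}.
\begin{enumerate}[(a)]
\item The state is reflection positive through edges on the real algebra generated by the operators $S^1_x$, $iS^2_x$, $S^3_x$.
\item For $k\neq0$ we have $0\leq\widehat G(k)\leq C(d,S)\big(|k|^{-1}+\beta^{-1}|k|^{-2}\big)$; see \cite[Lemma 4.4]{BU}.
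\item We have $\liminf_L\Gbar>0$ if $d\geq3$ and $\beta$ is large enough. The same holds if $d=2$, $\beta=\infty$ and either $S\geq1$ or $u\geq-0.13$; see \cite[Section 3]{BU}.
\end{enumerate}

\begin{thm}\label{thm:quantum}
Let $\beta_0>0$, $\beta\in[\beta_0,\infty]$ and $u\in[-1,0]$. If $d=2$, assume also that $\beta\geq L$.
\begin{enumerate}[(i)]
\item There is $C=C(d,S,\beta_0)$ such that $|G(x)-\Gbar|\leq C\log(2\|x\|)/\|x\|$ for all $x\neq o$.
\item For each $\delta>0$ there is $\varphi=\varphi(d,S,\beta_0,\delta)>0$ such that $\Gbar\geq\delta$ implies $G(x)\geq\varphi$ for all $x\in\T_L$.
\item Whenever $\liminf_L\Gbar>0$, and in particular in all the cases listed in (c),
\[
\inf_{L}\ \min_{x\in\T_L}\ \langle S^3_oS^3_x\rangle>0 .
\]
\end{enumerate}
\end{thm}

The theorem also applies to the long-range order recently announced in \cite{C+}, with a computer-assisted proof, for $d=2$, $S=\frac12$, $u=-1$. It does not assert that $G$ is monotone away from the axes, a question which we leave open.

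Short distances are handled by the following lemma, whose point is its uniformity in both $L$ and $\beta$. We work in the basis of Marshall and Lieb--Mattis \cite{LM}.

\begin{lem}\label{lem:local}
For all $\beta_0,R>0$ there is $c=c(d,S,\beta_0,R)>0$ such that $G(x)\geq c$ for all $L$, all $u\in[-1,0]$, all $\beta\geq\beta_0$ and all $\|x\|\leq R$.
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality $G(o)\geq G(\be_1)$, so we may assume $x\neq o$. We may also assume $\beta<\infty$. Take the standard basis $|\eta\rangle$, $\eta\in\{-S,\dots,S\}^{\T_L}$, in which the $S^2_y$ are diagonal and the ladder operators $S_y^\pm=S^3_y\pm iS^1_y$ have non-negative entries. Write $\succeq$ for entry-wise inequality in this basis. Put
\[
T_{yz}=S^+_yS^-_z+S^-_yS^+_z,\qquad h_{yz}=T_{yz}+2uS^2_yS^2_z+2S(S+1),\qquad W=\sum_{\{y,z\}}h_{yz}.
\]
Then $h_{yz}\succeq T_{yz}\succeq0$, and $W+H_u$ is a constant. Since $T_{yz}=2(S^1_yS^1_z+S^3_yS^3_z)$, rotation invariance about the second axis gives $4G(x)=Z^{-1}\tr T_{ox}e^{\beta W}$, where $Z=\tr e^{\beta W}$.

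Fix a shortest path from $o$ to $x$ and let $\Lambda$ be its vertex set, so that $2\leq|\Lambda|\leq dR+1$. Let $T$ be the sum of the $T_{yz}$ over the edges of the path. Let $W'$ be the sum of the $h_{yz}$ over the edges with no end-point in $\Lambda$. Then $W\succeq T+W'$, and $W'$ commutes with all operators on $\Lambda$. With $t=\beta_0/2$,
\begin{equation}\label{eq:trace}
\tr T_{ox}e^{\beta W}=\tr e^{tW}T_{ox}e^{tW}e^{(\beta-2t)W}\geq\tr Xe^{2tW'}e^{(\beta-2t)W},\qquad X:=e^{tT}T_{ox}e^{tT}.
\end{equation}

Let $P$ be the diagonal projection onto those $\eta$ whose restriction to $\Lambda$ is neither identically $S$ nor identically $-S$. Hops along the path connect any two configurations on $\Lambda$ with the same sum, so the corresponding entry of $e^{tT}$ is strictly positive. Every value of the sum, other than $\pm S|\Lambda|$, is attained by a configuration with $\eta_o<S$ and $\eta_x>-S$, and $T_{ox}$ does not annihilate such a configuration. Hence $X\succeq c_1P$ for some $c_1=c_1(S,t,|\Lambda|)>0$.

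Next, $\langle P\rangle\geq\frac12$. Indeed, let $y$ be the neighbour of $o$ on the path. Applying (a) to $iS^2_o$ gives $\langle S^2_oS^2_y\rangle\leq0$. On the other hand, $\eta_o\eta_y$ equals its maximal absolute value on the range of $1-P$. Hence $\langle1-2P\rangle\leq0$.

Put $\theta=4t\|W-W'\|$, which is bounded in terms of $d,S,\beta_0,R$. Let $\psi$ be a unit eigenvector of $W$ with eigenvalue $E$, and let $Y=2t(W'-E)$. Then $\|Y\psi\|=2t\|(W'-W)\psi\|\leq\theta/2$. Since $Y$ commutes with $P$ and $e^s\geq e^{-\theta}(1+\theta+s)$ for all real $s$,
\[
(\psi,Pe^{Y}\psi)\geq e^{-\theta}\big((1+\theta)(\psi,P\psi)-\theta/2\big).
\]
Multiply by $e^{\beta E}/Z$ and sum over an orthonormal eigenbasis. We obtain
\[
Z^{-1}\tr Pe^{2tW'}e^{(\beta-2t)W}\geq e^{-\theta}\big((1+\theta)\langle P\rangle-\theta/2\big)\geq\tfrac12e^{-\theta}.
\]
Together with \eqref{eq:trace} this gives $G(x)\geq c_1e^{-\theta}/8$.
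\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quantum}]
Property (E) follows from (a). By (b), $|\widehat G(k)|\leq K|k|^{1-d}$ for $k\neq0$, with $K=K(d,S,\beta_0)$; for $d=2$ we use $\beta|k|\geq2\pi$. Moreover $|m(x)-\Gbar|=L^{-d}\widehat G(\bpi)\leq KL^{-d}$. So (i) follows from Theorem \ref{thm:ir}.

For (ii), choose $R$ so that the error in (i) is at most $\delta/2$ when $\|x\|>R$, and apply Lemma \ref{lem:local} when $\|x\|\leq R$. For (iii), use (ii) for large $L$ and Lemma \ref{lem:local} for the finitely many remaining $L$.
\end{proof}

\subsection{The dimer model}

For $A\subset\T_L$ let $\Dcal(A)$ be the set of perfect matchings of $\T_L\setminus A$. The monomer correlation is $\Xi(x)=|\Dcal(\{o,x\})|/|\Dcal(\emptyset)|$. It vanishes at even vertices, including $o$. Let $m_L$ be its mean over the odd vertices. The double-dimer model is the superposition of two independent uniform elements of $\Dcal(\emptyset)$, and $\P(o\leftrightarrow x)$ is the probability that one of its loops visits both $o$ and $x$.

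We use two results of Taggi \cite[Theorems 2.1 and 3.1, corrected arXiv version]{T}. The first is that $c_d:=\liminf_Lm_L>0$ for $d\geq3$. The second is that, for every $v:\T_L\to\R$,
\begin{equation}\label{eq:key}
\sum_{x,y}\Xi(y-x)(\Delta v)_x(\Delta v)_y\leq\sum_{\{x,y\}}(v_x-v_y)^2,
\end{equation}
where $\Delta$ is the graph Laplacian and the last sum is over edges.

\begin{thm}\label{thm:dimer}
Let $d\geq3$.
\begin{enumerate}[(i)]
\item If $0\leq x_i\leq L/2-2$, then $\Xi(x+2\be_i)\leq\Xi(x)$.
\item There is $C=C(d)$ such that, for every odd $x$,
\[
-C\,\frac{\log L}{L}\leq\Xi(x)-m_L\leq C\,\frac{\log(2\|x\|)}{\|x\|}.
\]
\item $\liminf_L\min_{x\in\T_L}\P(o\leftrightarrow x)\geq c_d^2>0$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) We combine a reflection in the manner of Messager and Miracle-Sol\'e \cite{MMS} with the standard switching of dimers along a path (see \cite{ALW}). We may assume that $x$ is odd. Let $\vartheta$ be the reflection through vertices with $\vartheta x=x+2\be_i$, and let $B$ be its set of fixed vertices. Both $o$ and $x$ lie in the same component $U$ of $\T_L\setminus B$.

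Given an element of $\Dcal(\{o,\vartheta x\})$, colour red the dimers touching $U$, and colour blue the reflections of the dimers touching $\vartheta U$. Each vertex of $B$ meets at most one coloured dimer. Each vertex of $U$ meets one dimer of each colour, except that $o$ meets no red one and $x$ no blue one. The alternating path from $x$ starts with a red dimer. If it ended at $o$, its last dimer would be blue and its length even, which is impossible because $x$ is odd. So it ends in $B$. Exchange the colours on this path and reflect the blue dimers back. The result lies in $\Dcal(\{o,x\})$. The path can be recovered from the result, so the map is injective.

(ii) Consider a reflection through edges and $x,y\in\T_L^+$. Summing over the set $E$ of dimers which join the two halves gives $|\Dcal(\{x,\vartheta y\})|=\sum_EN_E(x)N_E(y)$. Here $N_E(x)$ counts the perfect matchings of $\T_L^+$ with $x$ and the end-points of $E$ removed, and is zero if $x$ is such an end-point. Thus $\Xi$ satisfies (E).

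Taking $v_x=\cos(k\cdot x)$ in \eqref{eq:key} gives $\widehat\Xi(k)\leq\big(2\sum_j(1-\cos k_j)\big)^{-1}$ for $k\neq0$. Since $\widehat\Xi(k+\bpi)=-\widehat\Xi(k)$, condition \eqref{eq:ir} holds with $K=K(d)$. Theorem \ref{thm:ir} gives the upper bound. For the lower bound, we may assume by symmetry that $0\leq x_1\leq L/2$. By (i), $\Xi(x)\geq\Xi(x')$ for an odd vertex $x'$ with $\|x'\|\geq L/2-1$. Now apply Theorem \ref{thm:ir} at $x'$.

(iii) Let $z$ be odd and let $e\neq\pm z$ be a neighbour of $o$. There is an injection from $\Dcal(\{o,z\})\times\Dcal(\{e,z+e\})$ into the set of double-dimer configurations with a loop through $o$, $z$ and $z+e$; see \cite{KRS} and \cite[proof of Theorem 2.1]{QT}. It joins the two open paths by the edges $\{o,e\}$ and $\{z,z+e\}$ and exchanges the colours on one of them. So such a loop has probability at least $\Xi(z)^2$. Every $x\neq o$ equals $z$ or $z+e$ for some admissible pair $(z,e)$, and the claim follows from (ii).
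\end{proof}

\section{Proof of Theorem \ref{thm:mono}}

Fix $i$. For $q\in\HH_i^*$ and $0\leq n\leq L$ define
\[
g_q(n)=L^{1-d}\sum_{y\in\HH_i}G(y+n\be_i)\cos(q\cdot y).
\]

\begin{lem}\label{lem:hankel}
Assume (E). Then $G$ is even in each coordinate, $g_q(n)=g_q(L-n)$, and
\begin{equation}\label{eq:inv}
G(y+n\be_i)=\sum_{q\in\HH_i^*}\cos(q\cdot y)\,g_q(n).
\end{equation}
The matrix $(g_q(r+s-1))_{1\leq r,s\leq L/2}$ is positive semi-definite. Under (V), so is the matrix $(g_q(r+s))_{0\leq r,s\leq L/2}$. Finally, there are finite positive measures $\nu_q$ on $[-1,1]$ such that
\begin{equation}\label{eq:moment}
g_q(n)=\int f_\lambda(n)\,d\nu_q(\lambda),\qquad1\leq n\leq L-1 .
\end{equation}
\end{lem}

\begin{proof}
Consider the reflection $x_i\mapsto1-x_i$, with $\T_L^+=\{1\leq x_i\leq L/2\}$. The entry of the matrix in (E) at $(y+r\be_i,\,y'+s\be_i)$ is $G(y-y'+(r+s-1)\be_i)$. Its symmetry gives $G(y+n\be_i)=G(-y+n\be_i)=G(y-n\be_i)$ for $n\neq0$. This proves the evenness, and \eqref{eq:inv} follows by Fourier inversion. Testing on the vectors $\alpha_re^{\mathrm{i}q\cdot y}$ shows that the first Hankel matrix is positive semi-definite. The reflection $x_i\mapsto-x_i$ gives the second.

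Define a linear functional $\Phi$ on real homogeneous polynomials of degree $L-2$ in two variables by $\Phi(\xi^{n-1}\zeta^{L-1-n})=g_q(n)$. It is non-negative on squares. It is therefore non-negative on all non-negative polynomials, since in two homogeneous variables these are sums of squares. The evaluations at the points $(\lambda,1)$ and $(1,\lambda)$, $\lambda\in[-1,1]$, form a compact set. Its convex hull does not contain $0$, as one sees by evaluating $(\xi^2+\zeta^2)^{L/2-1}$. So the convex cone which they generate is closed, and by duality it contains $\Phi$. Thus $g_q(n)$ is a positive combination of sequences $\lambda^{n-1}$ and $\lambda^{L-1-n}$. Averaging over $n$ and $L-n$ gives \eqref{eq:moment}.
\end{proof}

\emph{Proof of (i).} Equations \eqref{eq:inv} and \eqref{eq:moment} give \eqref{eq:rep}. Conversely, \eqref{eq:rep} implies that $G$ is even in each coordinate. It also implies (E), because the kernels $\cos(q\cdot(y-y'))$ and
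\[
f_\lambda(r+s-1)=\lambda^{r-1}\lambda^{s-1}+\lambda^{L/2-r}\lambda^{L/2-s}
\]
are symmetric and positive semi-definite.

To realise such a $G$, take $\Sigma_x=\{0,1\}$ and identify configurations with sets $U\subset\T_L$. Let $\haf(U)$ be the sum, over all partitions of $U$ into pairs $\{x,y\}$, of $\prod G(x-y)$; in particular $\haf(\emptyset)=1$. Choose $t>0$ so small that $Z=\sum_Ut^{|U|/2}\haf(U)$ is positive, and put
\[
\langle A\rangle=Z^{-1}\sum_Ut^{|U|/2}\haf(U)A(U),\qquad F^1_x=\mathbf{1}_{\{x\notin U\}},\qquad F^2_x=\sqrt{Z/t}\;\mathbf{1}_{\{x\in U\}}.
\]
Then $G_L(x,y)=G(x-y)$ for $x\neq y$, and $G_L(x,x)=0$. If $G\geq0$, this is a probability measure. For a reflection through edges and $U,V\subset\T_L^+$,
\[
\haf(U\cup\vartheta V)=\sum_{\substack{U'\subset U,\ V'\subset V\\|U'|=|V'|}}\haf(U\setminus U')\haf(V\setminus V')\,\per\big(G(x-\vartheta y)\big)_{x\in U',\,y\in V'}.
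\]
By (E) the matrix $G(x-\vartheta y)$ is a Gram matrix. Its permanents are therefore inner products of symmetric tensors, and form a positive semi-definite kernel in $(U',V')$. Hence $\haf(U\cup\vartheta V)$ is symmetric and positive semi-definite in $(U,V)$, which is reflection positivity.

\emph{Proof of (ii).} As $L$ is even, $|f_\lambda(n)|=f_{|\lambda|}(n)$ for all $n$, and $f_\lambda(n)=f_{|\lambda|}(n)$ for odd $n$. The sequence $f_{|\lambda|}$ is log-convex and symmetric about $L/2$. It is therefore convex, and non-increasing on $[1,L/2]$. By \eqref{eq:moment},
\begin{equation}\label{eq:dom}
|g_q(n')|\leq g_q(n)\qquad\text{if $n$ is odd and }1\leq n\leq n'\leq L-n .
\end{equation}
Summing over $q$ gives \eqref{eq:odd}. Inequality \eqref{eq:even} follows from \eqref{eq:rep}, log-convexity and the Cauchy--Schwarz inequality. The function \eqref{eq:phi} equals $\sum_q\widehat\phi(q)g_q(n)$, and the three claimed properties are preserved under positive combinations.

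Under (V), the $1\times1$ and $2\times2$ principal minors of the two Hankel matrices show that each $g_q$ is non-negative and log-convex on all of $[0,L]$. The same arguments then apply to all $n$. \qed

\section{Proof of Theorem \ref{thm:pos}}

\emph{Proof of (i).} A fraction $(L-2n+1)/L$ of the vertices $z$ have $|z_i|\geq n$. At these vertices $M-G(z)\geq M-G(n\be_i)$ by \eqref{eq:odd}, and elsewhere $M-G(z)\geq0$. Averaging over $z$ gives the claim.

\emph{Proof of (ii).} We first show that, for $\lambda\in[-1,1]$ and $1\leq n\leq L-1$,
\begin{equation}\label{eq:onedim}
\sum_{j=1}^{L-1}f_\lambda(j)\leq\tfrac L2f_\lambda(1)+\big(\tfrac L2-1\big)f_\lambda(n).
\end{equation}
Write $h=f_{|\lambda|}$. If $\lambda\geq0$, convexity gives $\sum_{j=1}^{L/2}h(j)\leq\frac L4(h(1)+h(L/2))$. By symmetry the left side of \eqref{eq:onedim} is then at most $\frac L2h(1)+(\frac L2-1)h(L/2)$, and $h(L/2)\leq h(n)$. If $\lambda<0$, the left side equals
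\[
h(1)+\sum_{j=1}^{L/2-1}\big(h(2j+1)-h(2j)\big)\leq h(1)+\big(\tfrac L2-1\big)\big(h(1)-h(2)\big),
\]
since no increment of $h$ exceeds $h(L-1)-h(L-2)=h(1)-h(2)$. As $-h(2)\leq f_\lambda(n)$, this proves \eqref{eq:onedim}.

Now let $x\neq o$, and write $x=y+n\be_i$ with $y\in\HH_i$ and $1\leq n\leq L-1$. By \eqref{eq:inv} and \eqref{eq:dom},
\[
G(\be_i)+G(x)=\sum_q\big(g_q(1)+\cos(q\cdot y)g_q(n)\big)\geq g_0(1)+g_0(n).
\]
The value $g_0(j)$ is the mean of $G$ over a hyperplane, so it is at most $M$. Integrating \eqref{eq:onedim} against $\nu_0$ gives
\[
L\Gbar=\sum_{j=0}^{L-1}g_0(j)\leq g_0(0)+g_0(1)+\big(\tfrac L2-1\big)\big(g_0(1)+g_0(n)\big)\leq2M+\big(\tfrac L2-1\big)\big(M+G(x)\big).
\]
This rearranges to the claim.

\emph{Proof of (iii).} Put $\kappa=\frac{3L^2}{2(L^2-1)}$ and $\gamma=\kappa-1>\frac12$. We establish a one-dimensional estimate, and then recast it in a form that survives products over the coordinates without loss.

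Call $g:\{0,\dots,L\}\to\R$ \emph{admissible} if $g(n)=g(L-n)$ and both Hankel matrices of Lemma \ref{lem:hankel} are positive semi-definite. For $p\in\frac{2\pi}L(\Z/L\Z)$ put $\tilde g(p)=L^{-1}\sum_{n=0}^{L-1}g(n)\cos(pn)$, and let $\bar g=\tilde g(0)$.

\begin{lem}\label{lem:oned}
If $g$ is admissible, then $\tilde g\geq0$, $g$ is non-increasing on $[0,L/2]$, and
\[
|g(n)-\bar g|\leq\gamma\,(g(0)-\bar g)\qquad\text{for }L/3\leq n\leq L/2 .
\]
\end{lem}

\begin{proof}
Let $s(j)=g(j-1)-2g(j)+g(j+1)$ for $1\leq j\leq L-1$. Test the two matrices on the translates of the vectors $(1)$, $(1,-1)$ and $(1,-2,1)$. This shows, respectively, that $g\geq0$, that $s\geq0$, and that $s$ is convex. By symmetry, $g$ and $s$ are non-increasing functions of $|j|=\min\{j,L-j\}$. Summation by parts gives
\[
(2-2\cos p)\,L\tilde g(p)=\sum_{j=1}^{L-1}s(j)(1-\cos pj)\geq0 .
\]
Together with $g\geq0$ this shows that $\tilde g\geq0$.

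Let $D=g(0)-g$ and $\bar D=g(0)-\bar g$. Since $D(0)=D(L)=0$, we have $D(n)=L^{-1}\sum_j\min\{n,j\}(L-\max\{n,j\})s(j)$. Therefore
\[
D(L/2)=\frac12\sum_{j=1}^{L-1}|j|\,s(j),\qquad\bar D=\frac12\sum_{j=1}^{L-1}|j|\Big(1-\frac{|j|}L\Big)s(j).
\]
The weights $|j|\big(\kappa(1-|j|/L)-1\big)$ sum to $\kappa(L^2-1)/6-L^2/4=0$. They change sign once, from positive to negative, as $|j|$ increases. Since $s$ is non-increasing in $|j|$, it follows that $D(L/2)\leq\kappa\bar D$.

For $L/3\leq n\leq L/2$, concavity of $D$ gives $D(n)\geq\frac23D(L/2)\geq\frac23\bar D$. Hence $g(n)-\bar g=\bar D-D(n)$ lies in $[-\gamma\bar D,\frac13\bar D]$.
\end{proof}

\begin{lem}\label{lem:split}
For each integer $n\in[0,L/2]$ there are functions $a,b,v,w$ of $p$ such that
\begin{equation}\label{eq:split}
1=a+w,\qquad\cos(pn)=b+v,\qquad a(0)=b(0)=1,\qquad-\tfrac12a\leq b\leq a,
\end{equation}
and such that every admissible $g$ satisfies
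\begin{equation}\label{eq:active}
\Big|\sum_p\tilde g(p)v(p)\Big|\leq\gamma\sum_p\tilde g(p)w(p).
\end{equation}
\end{lem}

\begin{proof}
If $n>L/3$, take $a=b=\mathbf{1}_{\{p=0\}}$. The two sums in \eqref{eq:active} are then $g(n)-\bar g$ and $g(0)-\bar g$, and Lemma \ref{lem:oned} applies.

If $n\leq L/3$, write $c=\cos(pn)$ and take
\[
w=\tfrac13\big(\cos(pn)-\cos(2pn)\big)=\tfrac13(1-c)(1+2c),\qquad v=\tfrac12w .
\]
Since $n\leq2n\leq L-n$, we have $\sum_p\tilde g(p)w(p)=\frac13(g(n)-g(2n))\geq0$. As $\gamma\geq\frac12$, this gives \eqref{eq:active}. With $a=1-w$ and $b=c-v$ we find
\[
a+2b=\tfrac13(1+2c)^2\geq0,\qquad a-b=\tfrac16(1-c)(5-2c)\geq0,
\]
and $a=b=1$ at $p=0$.
\end{proof}

Let $\rho=L^{-d}\widehat G$. In every direction $i$ the functions $g_q$ are admissible, and $\tilde g_q(p)=\rho(q+p\be_i)$. In particular $\rho\geq0$. Fix $x$, and write $c_j=\cos(k_jx_j)$. Since $\rho$ is even in each coordinate,
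\[
\gamma G(o)+G(x)=\sum_k\rho(k)\Big(\gamma+\prod_jc_j\Big).
\]
Let $a_j,b_j,v_j,w_j$ be the functions of Lemma \ref{lem:split} for $n=|x_j|$, evaluated at $k_j$. Expanding $1=\prod_j(a_j+w_j)$ and $\prod_jc_j=\prod_j(b_j+v_j)$ one factor at a time, we obtain
\begin{equation}\label{eq:tele}
\gamma+\prod_jc_j=\Big(\gamma\prod_ja_j+\prod_jb_j\Big)+\sum_{i=1}^d\big(\gamma A_iw_i+B_iv_i\big),
\end{equation}
where $A_i=\prod_{j<i}a_j$ and $B_i=\prod_{j<i}b_j\prod_{j>i}c_j$.

By \eqref{eq:split}, $a_j\geq0$ and $|B_i|\leq A_i$. Neither $A_i$ nor $B_i$ depends on $k_i$. Summing first over $k_i$ and using \eqref{eq:active}, we see that each term of the last sum in \eqref{eq:tele} has a non-negative sum against $\rho$.

The interval $[-\frac12,1]$ is closed under multiplication, so \eqref{eq:split} also gives $\prod_jb_j\geq-\frac12\prod_ja_j$. The first bracket in \eqref{eq:tele} is therefore non-negative, and it equals $\kappa$ at $k=0$. We conclude that
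\[
\gamma G(o)+G(x)\geq\kappa\rho(0)=\kappa\Gbar .
\]
Since $G(o)\leq M$, this completes the proof. \qed

\section{Proof of Theorem \ref{thm:ir}}

Constants $C$ depend only on $d$. By evenness we may assume that $x=y+n\be_i$, with $y\in\HH_i$ and $n=\|x\|\geq1$. With $\rho=L^{-d}\widehat G$ we have
\[
m(x)=\rho(0)+(-1)^x\rho(\bpi),\qquad g_q(j)=\sum_p\rho(q+p\be_i)\cos(pj).
\]
Let $\bpi'=\bpi-\pi\be_i$ and $\Qcal=\HH_i^*\setminus\{0,\bpi'\}$. By \eqref{eq:inv},
\[
G(x)-m(x)=\big(g_0(n)-\rho(0)\big)+(-1)^y\big(g_{\bpi'}(n)-(-1)^n\rho(\bpi)\big)+R,\qquad R:=\sum_{q\in\Qcal}\cos(q\cdot y)g_q(n).
\]
By \eqref{eq:ir}, each of the first two terms is at most
\[
CKL^{-d}\sum_{p\neq0}|p|^{1-d}\leq CK\,\frac{\log L}L\leq CK\,\frac{\log(2n)}n
\]
in absolute value.

To bound $R$, let $r=\lceil n/2\rceil$. By \eqref{eq:dom}, $|R|\leq\sum_{q\in\Qcal}g_q(2j-1)$ for $j=1,\dots,r$. Average these inequalities with the weights $2(r+1-j)/(r(r+1))$. This gives $|R|\leq\sum_{q\in\Qcal}\sum_p\rho(q+p\be_i)\,\omega(p)$, where
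\[
\omega(p)=\frac2{r(r+1)}\sum_{j=1}^r(r+1-j)\cos((2j-1)p)=\frac{\sin(rp)\sin((r+1)p)}{r(r+1)\sin^2p}.
\]
Thus $|\omega(p)|\leq\omega_*(p):=\min\{1,(r\sin p)^{-2}\}$. The shift $k\mapsto k+\bpi$ preserves $\Qcal$ and $\omega_*$, so the two singularities in \eqref{eq:ir} contribute equally:
\[
|R|\leq2KL^{-d}\sum_p\omega_*(p)\sum_{q\in\Qcal}|q+p\be_i|^{1-d}.
\]
For $p=2\pi j/L$ with $|j|\leq L/2$, the inner sum is at most
\[
CL^{d-1}\sum_{s=1}^{L/2}\frac{s^{d-2}}{(|j|+s)^{d-1}}\leq CL^{d-1}\log\frac{2L}{|j|+1}.
\]
This bound decreases with $|j|$, and $\omega_*(\pi-p)=\omega_*(p)=\omega_*(-p)$. At the cost of a factor $4$ we may therefore keep only $0\leq j\leq L/4$, where $\sin p\geq4j/L$. With $J=L/r\geq2$,
\[
|R|\leq\frac{CK}L\sum_{j\geq0}\min\Big\{1,\frac{J^2}{j^2}\Big\}\Big(\log(2r)+\log_+\frac J{j+1}\Big)\leq\frac{CK}L\,J\log(2r)=CK\,\frac{\log(2r)}r .
\]
Since $n/2\leq r\leq n$, the theorem follows. \qed

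\section{Proof of Proposition \ref{prop:ex}}

(i) For $x\neq o$ let $G(x)=C_1-(M-C_1)(-1)^x$. This is \eqref{eq:rep} with masses $C_1/2$ at $(q,\lambda)=(0,1)$ and $(M-C_1)/2$ at $(\bpi-\pi\be_i,-1)$. It is non-negative, so the construction in the proof of Theorem \ref{thm:mono}(i) gives the required probability measure.

(ii) Let $(s_n)$ be the ferromagnetic Ising chain on $\Z/L\Z$ with coupling $\operatorname{artanh}\tau$, where $0<\tau<1$, and put $\sigma_x=s_{x_1}$. In the first direction this law has the reflection positivity of the chain. In the other directions $\langle A\,\vartheta B\rangle=\langle AB\rangle$, so it is reflection positive there too. Here $M=1$ and, for $x_1=n$,
\[
1-G(x)=\frac{(1-\tau^n)(1-\tau^{L-n})}{1+\tau^L}\sim\tfrac12(1-\tau)^2\,n(L-n)\qquad\text{as }\tau\uparrow1 .
\]
At $n=L/2$ the ratio $(1-G(x))/(1-\Gbar)$ tends to $\frac{L^2/4}{(L^2-1)/6}=\frac{3L^2}{2(L^2-1)}$.

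(iii) Let $\alpha=1/\ell$. Let $a$ and $b$ be the $L$-periodisations of the functions $e^{-\alpha|n|}$ and $e^{-2\alpha|n|}$ on $\Z$. Their Fourier transforms are
\[
\widehat a(p)=\frac{\sinh\alpha}{\cosh\alpha-\cos p},\qquad\widehat b(p)=\frac{\sinh2\alpha}{\cosh2\alpha-\cos p}.
\]
The ratio $\widehat b/\widehat a$ is smallest at $p=0$, where it equals $\cosh\alpha/(1+\cosh\alpha)\geq\frac12$. So $b-\frac12a$ has a non-negative Fourier transform. Define
\[
\Gamma(x)=\sum_{i=1}^db(x_i)\prod_{j\neq i}a(x_j)-\frac12\prod_{j=1}^da(x_j).
\]
Since $d\geq2$, for each $i$ we can write $\Gamma(y+n\be_i)=b(n)A(y)+a(n)B(y)$, where $A$ and $B$ are positive definite functions on $\HH_i$. On $[0,L]$ both $a$ and $b$ are positive multiples of sequences $\tau^n+\tau^{L-n}$ with $\tau\in(0,1)$, and such sequences are admissible. Hence $\Gamma$ is positive definite and satisfies (E) and (V). So does $\Gamma+\delta$, where $\delta=\frac18(4d)^{-2d}$.

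A centred Gaussian field with a reflection positive covariance is reflection positive \cite[Theorem 6.2.2]{GJ}. Let $\sigma_x$ be the sign at $x$ of the field with covariance $\Gamma+\delta$. The law of $\sigma$ is then reflection positive through edges and vertices, and
\[
G(x)=\langle\sigma_o\sigma_x\rangle=\frac2\pi\arcsin\frac{\Gamma(x)+\delta}{\Gamma(o)+\delta}.
\]
As $L/\ell\to\infty$ we have, uniformly in $x$,
\[
\Gamma(x)=\Big(\sum_ie^{-|x_i|/\ell}-\frac12\Big)\prod_je^{-|x_j|/\ell}+o(1).
\]
In particular $\Gamma(o)\to d-\frac12$. If $r\ell\leq|x_i|\leq2r\ell$ for all $i$, then $\Gamma(x)\leq-2\delta+o(1)$. If $\|x\|/\ell\to\infty$, then $\Gamma(x)\to0$; this covers the vertices with $\|x\|\geq L/4$, and all but a vanishing fraction of the torus. The three claimed inequalities follow. \qed

\end{document}
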